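\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\en}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}

\title[Convergence rate of $\ell^p$-energy minimization]
{Convergence rate of $\ell^p$-energy minimization on graphs:\\
a short proof of the sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $1<p<\infty$ and place an opinion in $[0,1]$ at every vertex of a connected graph. At each step a random vertex adopts the opinion that minimizes the $\ell^p$-energy of its edges. Amir, Nazarov and Peres determined the worst-case consensus time of this process, up to a logarithm, in terms of the number of vertices and the average degree. We give a short, self-contained proof of their whole theorem. The upper bound comes from trying one step size at all vertices. The lower bound, originally proved by separate arguments on four families of graphs, comes from a single comparison with a linear averaging process, valid for every $p$ and every update sequence. A few more lines remove the factor $\log n$ from the upper bound.
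\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph on $n\ge2$ vertices, let $f_0:V\to[0,1]$ be a profile of opinions, and fix $1<p<\infty$. A sequence of vertices $v_1,v_2,\dots$ drives the \emph{$\ell^p$-energy minimization dynamics}: the profile $f_t$ agrees with $f_{t-1}$ away from $v_t$, and
\begin{equation}\label{eq:dyn}
 f_t(v_t):=\argmin_{y\in\R}\sum_{w\sim v_t}|f_{t-1}(w)-y|^p .
\end{equation}
Unless we speak of an arbitrary update sequence, the $v_t$ are independent and uniform in $V$. Write $\osc(f):=\max f-\min f$. The energy and the $\epsilon$-consensus time are
\[
 \en_p(f):=\sum_{\{v,w\}\in E}|f(v)-f(w)|^p,\qquad
 \tau_p(\epsilon):=\min\{t\ge0:\osc(f_t)\le\epsilon\}.
\]

\begin{que*}
How large can $\tau_p(\epsilon)$ be on a graph of given size and density?
\end{que*}

The answer is the main theorem of Amir, Nazarov and Peres \cite{ANP}. The purpose of this note is to prove it more simply.

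\subsection{The worst case over all graphs}

We start with the version that involves only the number of vertices.

\begin{thm}[{\cite[Theorem 1.2]{ANP}}]\label{th:simple}
Put $\beta_p:=\max\{\frac{2p}{p-1},3\}$. With positive constants depending only on $p$, every $G$ and $f_0$ as above satisfy
\[
 \E[\en_p(f_t)]\le \exp(-c_pn^{-\beta_p}t)\,\en_p(f_0)
 \quad\text{and}\quad
 \E[\tau_p(\epsilon)]\le C_p\,n^{\beta_p}\log(n/\epsilon)
\]
for $t\ge0$ and $0<\epsilon\le1/2$. For each $N\ge6$, some connected graph on at most $N$ vertices and some initial profile give $\tau_p(1/2)\ge\tilde c_pN^{\beta_p}$ under every update sequence.
\end{thm}

\subsection{Sharp bounds in terms of the average degree}

Let $D_G:=2|E|/n$, so that $1\le D_G\le n$. Throughout we write $s:=1/(p-1)$, and for $1\le D\le n$ we set
\begin{equation}\label{eq:T}
 T(n,D):=\max\bigl\{\,n^{2+s}D^{s},\ \ n^3D^{2s-1},\ \ n^3\,\bigr\}.
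\end{equation}
The ratios of consecutive terms are $(n/D)^{s-1}$ and $D^{2s-1}$. So the first term is the largest for $p\le2$, the second for $2\le p\le3$, and the third for $p\ge3$. In the notation of \cite{ANP}, this says that $T(n,D)=1/F(n,p,D)$.

\begin{thm}[{\cite[Theorem 1.9]{ANP}}]\label{th:main}
For each $1<p<\infty$ there are $c_p,C_p,\tilde c_p>0$ with the following properties. On every connected graph $G$ with $n\ge2$ vertices, and from every $f_0:V\to[0,1]$,
\begin{itemize}
\item[\bf(a)] $\E[\en_p(f_t)]\le\exp\bigl(-c_pt/T(n,D_G)\bigr)\,\en_p(f_0)$ for $t\ge0$;
\item[\bf(b)] $\E[\tau_p(\epsilon)]\le C_p\,T(n,D_G)\log(n/\epsilon)$ for $0<\epsilon\le1/2$.
\end{itemize}
In the other direction,
\begin{itemize}
\item[\bf(c)] if $N\ge6$ and $2\le D\le N$, then some connected graph with $|V|\le N$ and $D_G\le D$, and some $f_0:V\to[0,1]$, give $\tau_p(1/2)\ge\tilde c_p\,T(N,D)$ under every update sequence.
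\end{itemize}
\end{thm}

The condition $D\le N$ is implicit in \cite{ANP}: for $p<3$, letting $D\to\infty$ in the lower bound would contradict (b), and for $p\ge3$ the bound does not involve $D$. Theorem~\ref{th:simple} is a consequence, because $T(n,D)\le T(n,n)=n^{\beta_p}$. We prove (a) and (b) in Section~\ref{s:upper} and (c) in Section~\ref{s:lower}. No result from the literature is used.

\subsection{Background and earlier proofs}

For $p=2$ the rule \eqref{eq:dyn} is asynchronous DeGroot averaging, analyzed by Elboim, Peres and Peretz \cite{EPP}. After \cite{ANP}, Gan, Peres and Zuo \cite{GPZ} treated the dynamics with boundary values; they obtain lower bounds at fixed accuracy by transferring the constructions of \cite{ANP}. Gan \cite{Gan} bounded the consensus time by a nonlinear Poincar\'e constant and studied boxes, trees and expanders. Together with the trivial estimate $n^pD_G$ for that constant, Gan's comparison yields (a) and (b) for $p\le2$, but only the larger time scale $n^3D_G^{2/p}$ for $p>2$. We know of no proof of the whole of Theorem~\ref{th:main} besides the original one.

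Our upper bound keeps the outline of \cite[Section 4]{ANP}. From there we take the estimate of the energy drop by a trial move, the sorting of the vertices, the cut identity \eqref{eq:cut} with its consequence \eqref{eq:length}, and the use of the monotonicity of gradients in the sorted order. In \cite{ANP} the trial move is tuned to each vertex, in two different ways, and the gains are then recombined in three ranges of $p$. Here the move has the same size everywhere, and its error is controlled by the inequality in Claim~\ref{cl:sqrt}, in which individual degrees play no role.

The larger saving is in the lower bound. Section 5 of \cite{ANP} treats a cycle, a tree, a path with cliques at its ends, and an ``accordion'' in turn. It uses barriers made of arithmetic progressions, the arc length of a concave envelope, and repeated restarts. We need none of these devices: Theorem~\ref{th:layers} gives all three terms of \eqref{eq:T} at once. Several ideas are nevertheless borrowed. Our graphs are modelled on the tree and the accordion of \cite{ANP}. The analysis of that tree uses the fact that a few updates leave half of a large set untouched, and the accordion is dominated there by an auxiliary process indexed by its layers. Counting moves by a quadratic energy and the Cauchy--Schwarz inequality goes back to Paterson, Peres, Thorup, Winkler and Zwick \cite{PPTWZ}; see also \cite{FPR}, and \cite[Section 5.1]{ANP} for its use on the cycle. What we add is a dominating process with two numbers per layer that is exactly linear, so that this counting argument applies to it directly.

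\subsection{The update rule and two scalar inequalities}

Let $\phi(x):=|x|^{p-1}\sgn(x)$. This function is odd and strictly increasing, and $d\,\phi(x)=\phi(d^sx)$ for $d\ge0$. Denote by $f^v$ the result of updating $f$ at $v$. Differentiating in \eqref{eq:dyn} shows that
\begin{equation}\label{eq:root}
 f^v(v)\le y\quad\Longleftrightarrow\quad\sum_{w\sim v}\phi(f(w)-y)\le0 .
\end{equation}
The update commutes with affine changes of the opinions, and it keeps them in $[0,1]$. The first inequality below is standard; an equivalent form is proved in \cite[Section 4.2]{Gan}.

\begin{fact}\label{fa:scalar}
There are $K\ge1$ and $\gamma\in(0,1)$, depending only on $p$, such that
\begin{gather}
 K^{-1}\le\frac{\phi(z)-\phi(z-h)}{h\,(|z|+h)^{p-2}}\le K
 \qquad\text{for } z\in\R,\ h>0,\label{eq:K}\\
 \phi(a)+\phi(b)\le2\,\phi\bigl(\gamma a+(1-\gamma)b\bigr)
 \qquad\text{for } a\le b.\label{eq:gamma}
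\end{gather}
\end{fact}

\begin{proof}
By homogeneity we may take $h=1$ in \eqref{eq:K}. The ratio is then a positive continuous function of $z$ that tends to $p-1$ at $\pm\infty$, which gives $K$.

For \eqref{eq:gamma} we may assume $h:=b-a>0$. As $\gamma(|b|+h)\le|b|+\gamma h\le|b|+h$, two applications of \eqref{eq:K} give
\[
 \phi(b)-\phi(b-\gamma h)\le K^2\max\{\gamma,\gamma^{p-1}\}\,\bigl(\phi(b)-\phi(a)\bigr).
\]
Choose $\gamma$ so small that $K^2\max\{\gamma,\gamma^{p-1}\}\le1/2$.
\end{proof}

\section{Convergence rates: the upper bounds}\label{s:upper}

In this section $D=D_G$ and $T=T(n,D)$. Both upper bounds follow from an estimate for a single step.

\begin{lem}\label{le:drop}
There is $c_p\in(0,1]$ such that every $f:V\to\R$ satisfies
\[
 \frac1n\sum_{v\in V}\bigl(\en_p(f)-\en_p(f^v)\bigr)\ge\frac{c_p}{T}\,\en_p(f).
\]
\end{lem}

We may assume that $f$ is not constant. Name the vertices $1,\dots,n$ so that $f(1)\le\dots\le f(n)$. For an edge $e=\{i,j\}$ put $x_e=x_{ij}:=|f(i)-f(j)|$, and for a vertex $v$ put
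\[
 \rho(v):=\sum_{w\sim v}\phi(f(w)-f(v)).
\]
When $\rho$ is summed over $\{1,\dots,k\}$, the edges inside this set cancel, so
\begin{equation}\label{eq:cut}
 \sum_{i\le k}\rho(i)=\sum_{i\le k<j,\ i\sim j}x_{ij}^{p-1}.
\end{equation}
In particular $\sum_v\rho(v)=0$. Also $\rho\not\equiv0$, since some $x_e$ is positive. The lemma is invariant under scaling $f$, so we normalize to $\|\rho\|_1=\sum_v|\rho(v)|=1$.

\begin{claim}\label{cl:sqrt}
Under this normalization, $x_e\le1$ for every edge, $\en_p(f)\le n/2$, and
\[
 \sum_{e\in E}x_e^{(p-1)/2}\le n .
\]
\end{claim}

\begin{proof}
The positive values of $\rho$ add up to $1/2$, so each sum in \eqref{eq:cut} is at most $1/2$. This gives $x_e\le1$. An edge $\{i,j\}$ with $i<j$ occurs in \eqref{eq:cut} for $j-i$ values of $k$, and therefore
\begin{equation}\label{eq:length}
 \en_p(f)\le\sum_{i<j,\ i\sim j}(j-i)\,x_{ij}^{p-1}\le\frac n2 .
\end{equation}
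Let $u_{ij}:=x_{ij}^{(p-1)/2}$ and $S_i:=\sum_{j>i,\,j\sim i}u_{ij}$. Along the neighbours $j>i$ of $i$, the numbers $u_{ij}$ are nondecreasing. Hence
\[
 S_i^2\le2\sum_{j>i,\ j\sim i}u_{ij}\sum_{i<k\le j,\ k\sim i}u_{ik}
 \le2\sum_{j>i,\ j\sim i}(j-i)\,u_{ij}^2 .
\]
Now \eqref{eq:length} gives $\sum_iS_i^2\le n$, and $\sum_iS_i\le n$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:drop}]
Let $\eta:=c_pn^2/T$, with $c_p$ to be chosen. An update at $v$ lowers the energy at least as much as moving $f(v)$ by $\eta$, upwards if $\rho(v)\ge0$ and downwards otherwise. By convexity and \eqref{eq:K},
\[
 |z|^p-|z-\eta|^p\ge p\eta\,\phi(z-\eta)\ge p\eta\bigl(\phi(z)-K\eta(|z|+\eta)^{p-2}\bigr).
\]
Take $z=f(w)-f(v)$ for an upward move and $z=f(v)-f(w)$ for a downward one. Summing over $w\sim v$ and then over $v$, we get
\begin{equation}\label{eq:W}
 \sum_v\bigl(\en_p(f)-\en_p(f^v)\bigr)\ge p\eta\,(1-2KW),
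 \quad\text{where}\quad W:=\eta\sum_{e}(x_e+\eta)^{p-2}.
\end{equation}
The first term of \eqref{eq:T} gives $\eta\le c_p(nD)^{-s}$, so $|E|\,\eta^{p-1}\le c_p^{p-1}$.

\smallskip\noindent{\bf Case $p\le2$.} Here $W\le|E|\,\eta^{p-1}\le c_p^{p-1}$.

\smallskip\noindent{\bf Case $p>2$.} Let $\alpha:=\max\{2s-1,0\}\in[0,1)$. The other two terms of \eqref{eq:T} give $\eta\,nD^\alpha\le c_p$. We have $p-2\ge(1-\alpha)(p-1)/2$, with equality for $p\le3$. So Claim~\ref{cl:sqrt} and H\"older's inequality yield
\[
 \sum_ex_e^{p-2}\le\sum_e\bigl(x_e^{(p-1)/2}\bigr)^{1-\alpha}\le|E|^\alpha n^{1-\alpha}\le nD^\alpha .
\]
Thus $W\le2^{p-2}\bigl(\eta\,nD^\alpha+|E|\,\eta^{p-1}\bigr)\le2^{p-2}(c_p+c_p^{p-1})$.

\smallskip
In either case $W\le1/(4K)$ once $c_p$ is small enough in terms of $p$. Then \eqref{eq:W} gives
\begin{equation}\label{eq:gain}
 \frac1n\sum_v\bigl(\en_p(f)-\en_p(f^v)\bigr)\ge\frac{\eta}{2n}=\frac{c_p}{T}\cdot\frac n2 ,
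\end{equation}
and $n/2\ge\en_p(f)$ by Claim~\ref{cl:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (a) and (b)]
Let $\lambda:=c_p/T\le1$. The lemma says that $\E[\en_p(f_{t+1})\mid f_t]\le(1-\lambda)\en_p(f_t)$, and (a) follows by iteration.

H\"older's inequality along a path from a minimum to a maximum of $f$ gives $\osc(f)^p\le n^{p-1}\en_p(f)$. By Markov's inequality,
\begin{equation}\label{eq:tail}
 \Pr(\tau_p(\epsilon)>t)\le\epsilon^{-p}n^{p-1}\,\E[\en_p(f_t)].
\end{equation}
Since $\en_p(f_0)\le n^2$, this is at most $Me^{-\lambda t}$ with $M:=n^{p+1}\epsilon^{-p}$. Therefore
\begin{equation}\label{eq:sum}
 \E[\tau_p(\epsilon)]\le\sum_{t\ge0}\min\{1,Me^{-\lambda t}\}
 \le\Bigl\lceil\frac{\log M}{\lambda}\Bigr\rceil+\frac1{1-e^{-\lambda}}
 \le\frac{\log M+3}{\lambda}.
\end{equation}
Finally, $\log M+3\le(p+4)\log(n/\epsilon)$ because $n/\epsilon\ge4$.
\end{proof}

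\section{Lower bounds}\label{s:lower}

\subsection{The dynamics on layered graphs}

Given positive integers $m,A,B,L$, put $\ell:=2m+L$. The graph $G(m,A,B,L)$ consists of disjoint \emph{layers} $V_1,\dots,V_{2\ell}$ whose sizes $d_1,\dots,d_{2\ell}$ are
\[
 \underbrace{A,B,\dots,A,B}_{2m},\ \underbrace{1,\dots,1}_{2L},\ \underbrace{B,A,\dots,B,A}_{2m}.
\]
Two vertices are adjacent when they lie in consecutive layers; see Figure~\ref{fig:layers}. Let $f_0$ be $0$ on $V_1\cup\dots\cup V_\ell$ and $1$ elsewhere.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.5cm]
\foreach \sd in {-1,1}{
  \draw (0,0)--(\sd*2.5,0);
  \foreach \yb in {-0.5,0.5}{
    \draw (\sd*2.5,0)--(\sd*3.5,\yb);
    \foreach \ya in {-1.5,-0.5,0.5,1.5}{
      \draw (\sd*3.5,\yb)--(\sd*4.5,\ya)--(\sd*5.5,\yb)--(\sd*6.5,\ya);}
    \foreach \x in {3.5,5.5}{\fill (\sd*\x,\yb) circle (1.6pt);}}
  \foreach \ya in {-1.5,-0.5,0.5,1.5}{
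    \foreach \x in {4.5,6.5}{\fill (\sd*\x,\ya) circle (1.6pt);}}
  \foreach \x in {0.5,1.5,2.5}{\fill (\sd*\x,0) circle (1.6pt);}}
\draw[dashed] (0,-1.5)--(0,1.5);
\node at (-1.5,1.1) {$f_0=0$};
\node at (1.5,1.1) {$f_0=1$};
\end{tikzpicture}
\caption{The graph $G(m,A,B,L)$ for $m=2$, $A=4$, $B=2$, $L=3$.}
\label{fig:layers}
\end{figure}

\begin{thm}\label{th:layers}
Let $1<p<\infty$, and let $\gamma$ be as in Fact~\ref{fa:scalar}. On $G(m,A,B,L)$, starting from $f_0$, every update sequence has
\[
 \tau_p(1/2)\ge\frac{\gamma}{32}\,L\,m^2A\,(AB)^s .
\]
\end{thm}

Fix an update sequence, and add an empty layer $V_0$, with $d_0=0$. Alongside $f_t$ we run a linear process that keeps two numbers $a_k,b_k$ for each $0\le k\le\ell+1$. They will be upper bounds for a median and for the maximum of $f_t$ on $V_k$. Initially
\[
 a_k=b_k=\max\{k-2m-1,\,0\}/L ,
\]
so that $a_{\ell+1}=b_{\ell+1}=1$. In terms of the current values, define
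\[
 \mu_k:=\gamma a_k+(1-\gamma)b_k,\qquad\text{and}\qquad
 y_k:=\frac{d_{k-1}^s\,\mu_{k-1}+d_{k+1}^s\,\mu_{k+1}}{d_{k-1}^s+d_{k+1}^s}
 \quad\text{for }1\le k\le\ell .
\]
At a time $t$ with $v_t\in V_k$ and $k\le\ell$, we do the following.
\begin{itemize}
\item Set $b_k:=y_k$.
\item If the number of updates in $V_k$ during the times $1,\dots,t$ is a multiple of $\lceil d_k/2\rceil$, also set $a_k:=y_k$. We call this a \emph{refresh} of layer $k$.
\end{itemize}
Updates in the other layers change none of these numbers.

\begin{claim}\label{cl:dominate}
At every time $t$:
\begin{itemize}
\item[(i)] $a_k\le b_k\le y_k$ for $1\le k\le\ell$;
\item[(ii)] $f_t\le b_k$ on all of $V_k$, and $f_t\le a_k$ on at least half of $V_k$, for $0\le k\le\ell+1$.
\end{itemize}
\end{claim}

\begin{proof}
(i) At time $0$ we have $b_k=0\le y_k$ for $k\le2m+1$. For $2m+1<k\le\ell$ we have $d_{k\pm1}=1$, so $b_k=y_k$ by linearity. A step in layer $k$ raises $b_k$, and possibly $a_k$, to $y_k$. This leaves $y_k$ unchanged and lowers no other $y_j$, so (i) persists.

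(ii) The assertion is clear for $t=0$, and it always holds for $k=0$ and $k=\ell+1$. Assume it at all times before $t$, and suppose that $v_t\in V_k$ with $k\le\ell$; otherwise there is nothing to check. For $j=k\pm1$, the induction hypothesis and \eqref{eq:gamma} give
\begin{align*}
 \sum_{w\in V_j}\phi(f_{t-1}(w)-y_k)
 &\le\frac{d_j}{2}\bigl(\phi(a_j-y_k)+\phi(b_j-y_k)\bigr)\\
 &\le d_j\,\phi(\mu_j-y_k)=\phi\bigl(d_j^s(\mu_j-y_k)\bigr).
\end{align*}
By the definition of $y_k$, the two numbers $d_j^s(\mu_j-y_k)$ add up to zero. Since $\phi$ is odd, so do the two upper bounds, and \eqref{eq:root} shows that $f_t(v_t)\le y_k$. As $b_k$ has just been raised to $y_k$, we get $f_t\le b_k$ on $V_k$.

Now consider the latest time $t'\le t$ at which layer $k$ was refreshed, or $t'=0$ if there is none. At that time $a_k=b_k$, so $f_{t'}\le a_k$ on all of $V_k$. Since then $a_k$ has not changed, and fewer than $d_k/2$ vertices of $V_k$ have been updated. This proves (ii).
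\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:layers}]
The linear process dissipates a quadratic energy. Given its current state, let $X_0,\dots,X_{\ell+1}$ be independent random variables, with $X_k$ equal to $a_k$ with probability $\gamma$ and to $b_k$ otherwise. Put
\[
 Q:=\sum_{k=0}^{\ell}\omega_k\,\E\bigl[(X_k-X_{k+1})^2\bigr],\qquad\omega_k:=(d_kd_{k+1})^s .
\]
Initially there are $L$ nonzero terms, each equal to $L^{-2}$, so $Q=1/L$. For $1\le k\le\ell$, the number $y_k$ is the average of $\E X_{k-1}$ and $\E X_{k+1}$ with weights $\omega_{k-1}$ and $\omega_k$. Completing the square in $X_k$ therefore gives
\[
 Q=(\omega_{k-1}+\omega_k)\bigl[\gamma(a_k-y_k)^2+(1-\gamma)(b_k-y_k)^2\bigr]+Q_k ,
\]
where neither $y_k$ nor $Q_k$ depends on $(a_k,b_k)$. Hence $Q$ never increases, and a refresh that raises $a_k$ by $\delta$ lowers $Q$ by at least $\gamma\,\omega_k\delta^2$.

Suppose that $\osc(f_t)\le1/2$. Then $\min f_t\ge1/4$ or $\max f_t\le3/4$. Reflecting the graph and replacing $f$ by $1-f$ preserves $f_0$ and exchanges these two cases. As the update sequence is arbitrary, we may assume the first. By Claim~\ref{cl:dominate}(ii), at time $t$ we then have $a_k\ge1/4$ for $1\le k\le\ell$.

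The $m$ layers $k=1,3,\dots,2m-1$ have $d_k=A$ and $\omega_k=(AB)^s$, and they start with $a_k=0$. Let $\delta_1,\dots,\delta_R$ be the increments of their $a_k$ at all refreshes up to time $t$. Then
\[
 R\le\frac{2t}{A},\qquad \sum_{r}\delta_r\ge\frac m4,\qquad
 \gamma\,(AB)^s\sum_r\delta_r^2\le\frac1L .
\]
By the Cauchy--Schwarz inequality,
\[
 \frac{m^2}{16}\le R\sum_r\delta_r^2\le\frac{2t}{\gamma\,L\,A\,(AB)^s}. \qedhere
\]
\end{proof}

\subsection{Lower bound depending on the average degree}

It remains to choose the sizes of the layers.

\begin{proof}[Proof of Theorem~\ref{th:main} (c)]
Let $L:=\lfloor N/6\rfloor$ and $d:=\max\{1,\lfloor D/6\rfloor\}$. Then $L\ge N/12$ and $D/12\le d\le L$. Consider the three graphs $G=G(m,A,B,L)$ with
\[
 (A,B)=(L,d),\quad(d,d),\quad(1,1),\qquad\text{and}\qquad m:=\lfloor L/A\rfloor\ge\frac{L}{2A}.
\]
Each of them has
\[
 2L\le|V|=2m(A+B)+2L\le6L\le N,\qquad|E|\le4mAB+2L\le6dL .
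\]
If $D\ge6$, it follows that $D_G\le6d\le D$. If $D<6$, then $d=1$ and all three graphs are trees, so $D_G<2\le D$. Theorem~\ref{th:layers} gives
\[
 \tau_p(1/2)\ge\frac{\gamma}{128}\,L^3A^{s-1}B^s .
\]
For our three choices, $L^3A^{s-1}B^s$ equals $L^{2+s}d^s$, $L^3d^{2s-1}$ and $L^3$, respectively. The largest of these is $T(L,d)\ge12^{-\beta_p}\,T(N,D)$.
\end{proof}

\section{Concluding remarks}

Both phase transitions can be read off the quantity $L^3A^{s-1}B^s$, where $1\le B\le A\le L$ and $B\le d$. Enlarging $A$ alone increases it exactly when $s>1$, that is, $p<2$. Enlarging $A$ and $B$ together increases it exactly when $2s>1$, that is, $p<3$.

We have not tracked the dependence of the constants on $p$, which is explicit in \cite[Lemma 4.1]{ANP}. The separate theorems of \cite{ANP} on $p=\infty$ are not treated here.

Finally, Section~\ref{s:upper} gives a little more than Theorem~\ref{th:main} asks for. Bounds without $\log n$ were known for $p=2$ \cite{EPP}, and for the problem with boundary when $p<2$ \cite{GPZ}.

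\begin{prop}
Theorem~\ref{th:main}\,(b) holds with $\log(1/\epsilon)$ in place of $\log(n/\epsilon)$.
\end{prop}

\begin{proof}
Let $\lambda=c_p/T(n,D_G)$ as before. Undoing the normalization in \eqref{eq:gain} shows that the mean energy drop is at least $\frac12\lambda n\|\rho\|_1^{1+s}$. If $0\le f\le1$, summation by parts gives $\en_p(f)=\sum_v(\frac12-f(v))\rho(v)\le\frac12\|\rho\|_1$. So the mean drop is at least $\lambda n\,\en_p(f)^{1+s}$. By Jensen's inequality, $z_t:=n^{p-1}\E[\en_p(f_t)]$ satisfies $z_{t+1}\le z_t-\lambda z_t^{1+s}$. As long as $z_{t+1}>0$, convexity of $z\mapsto z^{-s}$ gives $z_{t+1}^{-s}\ge z_t^{-s}+s\lambda$. Hence $z_{t_1}\le1$ at time $t_1:=\lceil1/(s\lambda)\rceil$. Lemma~\ref{le:drop} and \eqref{eq:tail} now give $\Pr(\tau_p(\epsilon)>t_1+t)\le\epsilon^{-p}e^{-\lambda t}$. Summing as in \eqref{eq:sum}, we obtain $\E[\tau_p(\epsilon)]\le t_1+(p\log(1/\epsilon)+3)/\lambda$.
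\end{proof}

Thus, for $N\ge6$ and $2\le D\le N$, the worst value of $\E[\tau_p(1/2)]$ over connected graphs with $|V|\le N$ and $D_G\le D$ is $T(N,D)$, up to factors depending only on $p$.

\end{document}
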